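# Negative differential resistance of arbitrary shape in nanotube junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coherent carbon nanotube between two electrodes of the same metal is shown to approximate any continuous current-voltage curve allowed by the Landauer formula, at biases below the band gap. In particular, the peak current can approach the ballistic limit while the peak-to-valley ratio grows exponentially with length, at any fixed temperature. The proof uses a self-consistent tight-binding model with all subbands, and requires only an arbitrarily weak built-in potential.

---

Negative differential resistance (NDR) is the basis of compact oscillators, memories and multivalued logic. Its usefulness depends on the height of the current peak, the depth of the valley, and the freedom to place both. Carbon nanotubes (NTs), as nearly ideal one-dimensional conductors, are a natural setting in which to ask how far these properties can be pushed.

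Léonard and Tersoff predicted room-temperature peak-to-valley ratios of $10^4$ for NT *p-n* junctions and up to $10^7$ for metal-NT-metal junctions [1]. The largest value known to us for a coherent diode is $10^{16}$, predicted for "cold metal" electrodes [2]. In these devices the valley is limited by thermal excitation across a gap of the material. Superlattices supply artificial gaps and also give NDR [3,4], and they can be graded to transmit at a chosen bias [5]. Inverse scattering has been used to design the transmission at one bias [6], and numerical optimization to obtain particular I-V curves [7]. We know of no result that determines which curves are possible.

Here we show that, for a coherent NT junction, the Landauer bound is the only restriction. We consider two devices. The first has a single peak of ballistic height and an unbounded peak-to-valley ratio. The second reproduces any prescribed curve. Its geometry comes from the Venetian-blind construction behind Falconer's "digital sundial," a set whose shadows in different directions can be chosen independently [8].

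As in Ref. [1], we take a semiconducting $(n,0)$ NT with one $\pi$ orbital per atom and hopping $t=2.5$ eV. The (17,0) tube, with gap $E_g\approx0.54$ eV, is an example. Let $U_j$ be the potential energy on the $j$th ring of atoms. Each angular momentum $q=0,\dots,n-1$ gives a chain $H_q$ with site energies $U_j$ and hoppings alternating between $t$ and $t_q=2t|\cos(\pi q/n)|$. For $U=0$ its bands are $\pm|t+t_qe^{ik}|$. We keep every $q$. (A channel with $t_q=0$ contributes only to the charge.) With energies and the bias $V$ in eV, the current is

$$
I=\frac{2e}{h}\sum_q\int P_q(E)\,(F_L-F_R)\,dE ,\tag{1}
$$

where $P_q$ is the transmission and $F_{L,R}=F(E\mp V/2)$ are Fermi functions at temperature $T>0$.

The ends of the tube are embedded in the same metal, so that $U_j=\bar u+V/2$ for $j<-L$ and $U_j=\bar u-V/2$ for $j>L$. Each ring there holds $\bar N$ electrons. In between,

$$
U_j=\bar u-V\lambda(s)+W(s,j)+\sum_{|j'|\le L}K_{jj'}(N_{j'}-\bar N),\qquad s=j/L .\tag{2}
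$$

The bias profile $\lambda$ is smooth and nondecreasing. It equals $\pm1/2$ near $s=\pm1$, and equals $s$ near $s=0$. The built-in potential $W$, produced for example by fixed charges, is what we design. It is independent of $V$, smooth in $s$, and periodic in $j$.

We assume that the Coulomb kernel $K$ is positive semidefinite, decays exponentially, and has the translation and reflection symmetries of the tube. This describes a tube in a cylindrical metal cavity. Between the electrodes it idealizes a spacer laminated with insulated floating sheets, which divide the bias capacitively. The strength of $K$ is arbitrary.

Reference [1] computes the charge by filling the local density of states with either the Fermi function of the nearer electrode or the mean of the two. We use a smooth interpolation,

$$
N_j=2\sum_q\langle j|(1-\theta)F_L(H_q)+\theta F_R(H_q)|j\rangle .\tag{3}
$$

Here $\theta(s)$ is nondecreasing, equals 0 near $s=-1$ and 1 near $s=1$, and has a constant value $\theta_0$ near $s=0$. The choices $\theta_0=0$ or 1 give the first rule in the central region, and $\theta_0=1/2$ gives the second. The function $\theta$ may depend smoothly on $V$. The accuracy of Eq. (3) is discussed at the end.

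Let $O_q(V)$ be the set of energies that lie in a band of channel $q$ in both leads. Since $0\le P_q\le1$, the current of any such junction lies between zero and

$$
I_0(V)=\frac{2e}{h}\sum_q\int_{O_q(V)}(F_L-F_R)\,dE .\tag{4}
$$

Our result is the converse. *Fix $V_0<E_g$ and $\eta>0$. Let $I_*(V)$ be any continuous function on $[-V_0,V_0]$ lying between 0 and $I_0(V)$. There is a profile $W$ with $|W|\le\eta$ such that, for all large $L$, Eqs. (2) and (3) have exactly one solution at each bias, and*

$$
|I(V)-I_*(V)|\le\frac{2e}{h}\eta\ \ \text{for all }|V|\le V_0,\qquad |I(V)|\le Ce^{-cL}\ \ \text{wherever }I_*(V)=0 .\tag{5}
$$

Throughout, $C$ and $c$ denote positive constants independent of $L$ and $V$.

The origin of this freedom is geometrical. A weak periodic potential on a section of the tube is a Bragg mirror, which puts small opaque spots on the band diagram. An electron crosses the diagram along a horizontal line and is reflected if it meets a spot. The bias shears the diagram, so the blocked energies are a shadow of the spots, cast in a direction set by $V$. To justify this picture, we find the self-consistent potential and then derive one rule for transmission and one for reflection.

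We need two properties of the response $\chi_{jj'}=\partial N_j/\partial U_{j'}$. The first is locality. The Combes-Thomas estimate [9] states that $|\langle j|(H_q-z)^{-1}|j'\rangle|\le Ce^{-c|j-j'|}$ when $z$ stays a fixed distance from the spectrum. Since $F$ is analytic for $|{\rm Im}\,E|<\pi k_BT$, Eq. (3) is a contour integral of such resolvents. All derivatives of $N_j$ with respect to the potential therefore decay exponentially away from $j$, uniformly for bounded $U$.

The second is that $\chi$ is symmetric and negative semidefinite for constant $\theta$. Its quadratic form is a sum of squared matrix elements weighted by difference quotients of Fermi functions, and these are negative. We use this through the bound

$$
\|(1+KA)^{-1}\|\le1+\|K\|\,\|A\|\qquad(A\ge0),\tag{6}
$$

which follows from $(1+KA)^{-1}=1-K^{1/2}(1+K^{1/2}AK^{1/2})^{-1}K^{1/2}A$.

Let $W$ have a period of $2p$ rings, with $p\ge2$. Freezing $s$ gives a periodic problem on the infinite tube,

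$$
\Phi=\bar u+X+K(N[\Phi]-\bar N),\qquad X_j=-V\lambda(s)+W(s,j).\tag{7}
$$

Because $0\le N_j\le2n$, Brouwer's theorem gives a periodic solution $\Phi(s,j)$. The difference of two solutions is annihilated by $1-K\chi$, with $\chi$ averaged along the line joining them. By Eq. (6) the solution is therefore unique, and by the implicit function theorem it is smooth in $X$, $\theta$ and $V$.

If $X$ is uniform, symmetry makes $\Phi$ uniform. It then increases with $X$, with slope between $c_0=(1+n\hat K/2k_BT)^{-1}$ and 1, where $\hat K=\sum_{j'}K_{jj'}$. For $W=0$, $\Phi$ runs monotonically from one lead potential to the other, since $-V\lambda$ and the occupation at fixed potential change with $s$ in the same direction.

The true potential follows from a two-scale expansion, like that used for deformed crystals [10]:

$$
U_j=\Phi(j/L,j)+\frac1L\Phi_1(j/L,j)+r_j,\qquad \sum_j|r_j|=O(1/L).\tag{8}
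$$

To prove this, insert the first two terms into Eq. (2) and expand about $s=j/L$. Locality bounds the Taylor remainder by $O(L^{-2})$ on each ring. The zeroth order is Eq. (7). The first order is $(1-K\chi)\Phi_1=R$, where $R$ is linear in $\partial_s\Phi$ and $\partial_s\theta$, smooth in $s$, and periodic in $j$. Equation (6) gives $\Phi_1$, which has period two on intervals where $W$ is independent of $j$. Our $W$ vanishes near the ends, so $\Phi_1$ does too, and cutting off the sum in Eq. (2) causes only an exponentially small error. The residual thus has Euclidean norm $O(L^{-3/2})$.

An exact solution exists by Brouwer's theorem. Its remainder $r$ satisfies $(1-K\bar\chi)r=\text{residual}$, with both matrices restricted to $|j|\le L$. Here $\bar\chi_{jj'}=(1-\theta_j)\chi^L_{jj'}+\theta_j\chi^R_{jj'}$, where $\chi^{L},\chi^{R}\le0$ are the responses for $F_L$ and $F_R$, averaged between the trial and exact potentials.

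Replace $\theta_j$ by $(\theta_j\theta_{j'})^{1/2}$, and treat $1-\theta_j$ likewise. This makes $\bar\chi$ negative semidefinite and, by locality, changes it by $O(L^{-1/2})$ in norm. Equation (6) then gives $\|r\|=O(L^{-3/2})$, and the Schwarz inequality gives Eq. (8). The same argument applied to two exact solutions proves uniqueness.

The transmission rule is a discrete WKB estimate. Divide $[-1,1]$ into finitely many intervals. On each, let $M(s)$ be the transfer matrix at energy $E$ for one period of $\Phi(s,\cdot)$, using a two-ring period where $W$ is independent of $j$. *If $|{\rm tr}\,M(s)|<2$ throughout, then $P_q(E)=1-O(1/L)$.*

Indeed, by Eq. (8) the actual matrices for successive periods sample a smooth family within $O(1/L)$ of $M(s)$, up to errors whose sum is $O(1/L)$. This family has eigenvalues $e^{\pm i\varphi}$, with $\sin\varphi$ bounded away from zero. In its eigenbasis one period acts as $(1+G/L)D+O(L^{-2})$, with $D={\rm diag}(e^{i\varphi},e^{-i\varphi})$ and $G(s)$ smooth.

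A further change of basis $1+G'/L$ replaces $GD$ by $GD+[D,G']$. Since $\sin\varphi\ne0$, a smooth $G'$ cancels the off-diagonal part. What remains is a product of diagonal factors of modulus $1+O(1/L)$, with errors that sum to $O(1/L)$. Bloch waves match to $O(1/L)$ where the intervals join. A right-moving wave therefore stays right-moving to this accuracy. The estimate is uniform on compact sets of $(E,V)$ satisfying the hypothesis.

The reflection rule must allow for resonant tunneling between mirrors, so we integrate over energy. *Suppose that on a stretch of $2\ell$ rings, $U$ is within $\gamma$ of a periodic potential whose spectrum in channel $q$ avoids $(E_0-4\gamma,E_0+4\gamma)$. Then, whatever $U$ does elsewhere,*

$$
\int_{E_0-\gamma}^{E_0+\gamma}P_q(E)\,dE\le Ce^{-c\ell}.\tag{9}
$$

To see this, let $H'$ have the potential $U$ on the stretch and the periodic potential outside. Its spectrum is at least $2\gamma$ from every $E$ in the integral. Truncate the unit-flux scattering state $\psi_E$ to the stretch. Applying $H'-E$ leaves a source on only the four rings $j'$ at the two boundaries.

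The Combes-Thomas estimate now bounds $\psi_E$ on the two middle rings by $Ce^{-c\ell}\sum_{j'}|\psi_E(j')|$. The flux between these rings is $P_q$, so $P_q\le Ce^{-2c\ell}\sum_{j'}|\psi_E(j')|^2$. Orthonormality of scattering states gives $\int|\psi_E(j')|^2dE\le2\pi$ (with $\hbar=1$), and Eq. (9) follows.

We build the mirrors in the central region, where $\lambda=s$ and $\theta=\theta_0$. Let $u_V(x)$ be the solution of Eq. (7) there for uniform $X=x$. For $a=0,1$, let $\Pi_a(j)$ be the comb equal to 1 when $j\equiv a \pmod{2p}$ and 0 otherwise. We take

$$
W(s,j)=x(s)+g\sum_\nu b\!\left(\frac{s-s_\nu}{\rho}\right)\Pi_{a_\nu}(j).\tag{10}
$$

The smooth bump $0\le b\le1$ is supported inside $(-1,1)$ and equals 1 on $[-1/2,1/2]$. The intervals $|s-s_\nu|\le\rho$ are disjoint, and $\rho\ll g$. The smooth offset $x(s)$ equals a constant $x_\nu$ on each interval, obeys $|x|\le\max|x_\nu|$, and vanishes outside the central region.

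A mirror is thus a point $(s_\nu,x_\nu)$ with a label $a_\nu$. At bias $V$ its comb sits on the external potential $x_\nu-Vs_\nu$, which we call its *shadow*.

The Bragg energies $E_B$ of channel $q$ are its band energies at $k=\pi/p,\dots,(p-1)\pi/p$. Since $|dE/dk|\le t$, every band energy is within $\delta=\pi t/p$ of one of them. By Floquet theory [11], $|{\rm tr}\,M|=2$ exactly at the periodic and antiperiodic eigenvalues. For a uniform potential these are the Bragg energies and the band edges.

In a mirror with shadow $y$, the frozen potential differs from $u_V(y)$ by $O(g)$, so these eigenvalues move by $O(g)$. The mirror therefore has $|{\rm tr}\,M|<2$ at every band energy farther than $Cg$ from its band edges and from all $E_B+u_V(y)$. In expressions such as $Cg$, the constant is independent of $g$.

We must also check that screening does not close the gaps. The screened comb is $g\phi_a+O(g^2)$, with $\phi_a=(1-K\chi)^{-1}\Pi_a$. Let $\psi$ be the Bloch wave at $E_B$, normalized over one period. Degenerate perturbation theory for $\psi$ and $\psi^*$ puts the gap edges at

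$$
E_B+u_V(y)+g(d_a\pm|m_a|)+O(g^2),\qquad d_a=\sum_j\phi_a|\psi|^2,\quad m_a=\sum_j\phi_a\psi^2 .\tag{11}
$$

Translating the comb by two rings multiplies $m_a$ by a phase. The translates of $\Pi_0$ and $\Pi_1$ span all sequences of period $2p$, and $1-K\chi$ is invertible. If both $m_0$ and $m_1$ vanished, $\psi^2$ would vanish, which is impossible. By compactness, $\max_a|m_a|\ge m>0$ for all $q$, $E_B$, $|V|\le V_0$ and bounded $y$.

To block the energy $E=E_B+u_V(y)$, choose the label with $|m_a|\ge m$ and define $y'=y+O(g)$ by $u_V(y')=u_V(y)-gd_a$. For small $g$, a mirror with this label and with shadow within $mg/4$ of $y'$ has $E$ at least $mg/2$ inside its gap. For small $\rho$ and large $L$, Eq. (9) applies with $\gamma=mg/8$ and $\ell\propto L$.

Now draw a finite union $B$ of line segments in the central part of the $(s,x)$ plane. Its shadow is $S_V=\{x-Vs:(s,x)\in B\}$. Place finitely many mirrors, with distinct $s_\nu$, so that every point of $B$ is within $mg/[4(1+V_0)]$ of a mirror of each label, and every mirror is that close to $B$. Two conclusions follow.

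(i) If $y$ lies in an interval of $S_V$, farther than $Cg$ from its ends, the energies $E_B+u_V(y)$ are blocked. Covering these energies by $O(1/g)$ windows and using Eq. (9), we find that together they carry a current of at most $Ce^{-cL}$.

(ii) An energy in $O_q$ is transmitted if it is farther than $Cg$ from all the sets $E_B+u_V(S_V)$, and farther than $\max|x|+Cg$ from the eight band edges of the two leads. Indeed, since $|V|<E_g$, it lies in the same band in both leads. The background for $W=0$ is monotone and $x(s)$ shifts it by at most $\max|x|$, so the energy stays inside that band. The transmission rule then applies both in and between the mirrors.

For a set $Y$ of shadows, let $I(V;Y)$ denote Eq. (4) with all the sets $E_B+u_V(Y)$ removed from $O_q$. The shadow $S_V$ consists of a bounded number of intervals, so the energies covered by neither (i) nor (ii) have total measure at most $16n\max|x|+Cg$. Hence, uniformly in $V$,

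$$
|I(V)-I(V;S_V)|\le\frac{2e}{h}\big(16n\max|x|+Cg\big)+O(1/L).\tag{12}
$$

A short shadow suffices to shut off the whole tube. Because $u_V(0)$ lies between the lead potentials, every energy in $O_q$ has the form $E_B+u_V(y)$ with $|y|\le\delta/c_0$. Put $w_0=2\delta/c_0$. By (i), for small $g$,

$$
S_V\supset[-w_0,w_0]\quad\Longrightarrow\quad|I(V)|\le Ce^{-cL}.\tag{13}
$$

This includes every subband and every thermally excited carrier.

For the first device we take $B$ to be the single segment $x=V_ps$, $|s|\le\sigma$. Its shadow is an interval of half-width $\sigma|V-V_p|$. At $V=V_p$ the segment is seen end-on, and Eq. (12) gives $I=I_0(V_p)$ up to an error that vanishes with $\sigma$, $g$ and $1/L$. Given any $\Delta V>0$, choose $p$ so large that $w_0\le\sigma\Delta V$. Then Eq. (13) holds whenever $|V-V_p|\ge\Delta V$. The peak can be arbitrarily narrow, and the peak-to-valley ratio is at least $e^{cL}/C$. This device is a relative of the graded superlattices of Ref. [5].

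The second device needs a set that casts a shadow only in a chosen range of bias. Let $J=[\alpha,\beta]$ and $J^+=(\alpha-d,\beta+d)$, with $d>0$. *For any $w,\zeta>0$ there is a finite union of segments, within $\zeta$ of $\{0\}\times[-w,w]$, whose shadow contains $[-w,w]$ for $V\in J$ and has length less than $\zeta$ for $V\notin J^+$, $|V|\le V_0$.* This is a form of the Venetian-blind lemma [8], and we include a short proof.

A vector $(\Delta s,\Delta x)$ has signed shadow $f(V)=\Delta x-V\Delta s$, and every affine function $f$ arises from one vector. We describe a family of equal parallel segments by the $f$ of their vector sum. The shadow of the family has length at most $|f(V)|$.

To pass from $f$ to another affine function $f'$, cut each segment into $Q$ equal pieces. Replace each piece by a segment with the same midpoint, taking the new segments equal and parallel, with sum described by $f'$. Wherever $|f'(V)|\ge|f(V)|$, the new shadow contains the old one. As $Q\to\infty$, the new family lies in an arbitrarily thin neighborhood of the old one.

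Start from the vertical segment, for which $f=2w$, and pass successively through

$$
f=2w\,\frac{V-v}{\alpha-v}\quad\text{and then}\quad f=2w'\,\frac{v-V}{v-\beta},\qquad w'=w\Big(1+\frac{\beta-\alpha}{d}\Big).\tag{14}
$$

In the first list $v$ increases from $-V_0$ to $\alpha-d$. In the second it decreases from $V_0$ to $\beta+d$. The steps are at most $\tau$, and a list with an empty range is omitted.

On $J$, the first list equals $2w[1+(V-\alpha)/(\alpha-v)]$, which increases along the list and stays between $2w$ and $2w'$. The second equals $2w'[1+(\beta-V)/(v-\beta)]$, which is at least $2w'$ and also increases along its list. Thus the shadow only grows for $V\in J$.

Every $V\notin J^+$ is within $\tau$ of some $v$ on its own side, and at that stage $|f(V)|\le2w'\tau/d$. Choose $\tau$ to make this less than $\zeta/2$. After each stage, take all later values of $Q$ so large that the remaining displacements add less than $\zeta/2$ to the length of that stage's shadow, for all $|V|\le V_0$. Taking the total displacement below $\zeta$ completes the construction.

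We can now prove Eq. (5). First choose $p$ so large that $16nw_0<\eta/4$. Write $I(V;w)$ for $I(V;[-w,w])$. This function is continuous, with $I(V;0)=I_0(V)$ and $I(V;w_0)=0$. At each bias, some $w\in[0,w_0]$ therefore gives $I(V;w)=I_*(V)$, and we select $w=w_0$ where $I_*=0$.

By continuity and compactness, there are finitely many closed intervals $J_i$ covering $[-V_0,V_0]$, with widths $w_i$, such that

$$
|I(V;w_i)-I_*(V)|<\frac{2e}{h}\,\frac{\eta}{4}\tag{15}
$$

on slightly larger open intervals $J_i^+$. The zero set of $I_*$ is compact, so we may include intervals with $w_i=w_0$ that cover it. Let $B$ be the union of the blinds for $(J_i,w_i)$, omitting those with $w_i=0$.

At a given bias, let $w^-$ be the largest $w_i$ with $V\in J_i$, and $w^+$ the largest with $V\in J_i^+$. The shadow contains $[-w^-,w^-]$ (up to a single point if $w^-=0$). It is contained in $[-w^+,w^+]$ apart from a set of length $O(\zeta)$. Since $I(V;Y)$ is monotone in $Y$ and $u_V$ does not increase lengths, $I(V;S_V)$ lies between $I(V;w^-)$ and $I(V;w^+)$ to within $O(\zeta)$. Both of these obey Eq. (15).

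Now choose $\zeta$, $g$, $\rho$ and $1/L$ sufficiently small, in that order. Equation (12) gives the first part of Eq. (5), and Eq. (13) gives the second. Finally, $|W|\le w_0+\zeta+O(g)\le\eta$. This completes the proof.

To compare with earlier devices, let the Fermi level in the contacts lie $\mu$ above the conduction band edge. The lowest pair of subbands contributes to Eq. (4) the current

$$
\frac{4e}{h}k_BT\,\ln\frac{1+e^{\mu/k_BT}}{1+e^{(\mu-V)/k_BT}},\tag{16}
$$

apart from a negligible correction from the top of the band. At 300 K and a bias of 0.25 V, this is 15.6 μA for $\mu=0.1$ eV, as in the metal contacts of Ref. [1]. It is 37 μA for $\mu=0.265$ eV, corresponding to the doping of the *p-n* junction there, whose reported NDR implies a peak of about 6 μA.

Our junction comes arbitrarily close to these currents, while its peak-to-valley ratio exceeds $10^7$, $10^{16}$ or any other fixed number once $L$ is large enough. It can also have any finite number of peaks, including peaks at biases below $k_BT$. No interband tunneling or difference of work functions is needed.

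Equation (3) approximates the nonequilibrium charge, and a fine pattern is more sensitive to this approximation than a simple junction is. The approximation can be removed when the dielectric constant $\epsilon$ is large. Design $W$ for $K=0$, and then restore a kernel $K\propto1/\epsilon$ at fixed $\bar u$. Any occupation obeying the Pauli principle has $0\le N_j\le2n$, so Eq. (2) changes $U_j$ by $O(1/\epsilon)$. For $\epsilon\ge L^2$ this change can be absorbed into $r_j$ in Eq. (8). Equation (5) then holds for every self-consistent solution, including those with the exact ballistic occupations. We have not proved it for the exact occupations at ordinary values of $\epsilon$.

The result concerns what is possible in principle. We give no numerical value for the required length, and the iterated blinds contain very many segments, so the devices of Ref. [1] remain far more compact. As in Refs. [1,2], phonons and disorder are neglected. They will limit real ratios, especially in long tubes. Within the coherent model, however, neither the band gap nor the temperature bounds the peak-to-valley ratio, and the shape of the I-V curve is restricted only by Eq. (4).

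---

[1] F. Léonard and J. Tersoff, Phys. Rev. Lett. **85**, 4767 (2000).

[2] E. Şaşıoğlu and I. Mertig, arXiv:2207.02593.

[3] L. Esaki and R. Tsu, IBM J. Res. Dev. **14**, 61 (1970).

[4] G. J. Ferreira, M. N. Leuenberger, D. Loss, and J. C. Egues, Phys. Rev. B **84**, 125453 (2011).

[5] T. Nakagawa, N. J. Kawai, K. Ohta, and M. Kawashima, Electron. Lett. **19**, 822 (1983); C. J. Summers and K. F. Brennan, Appl. Phys. Lett. **48**, 806 (1986).

[6] D. Bessis *et al.*, arXiv:cond-mat/9606209; D. Bessis and G. A. Mezincescu, arXiv:cond-mat/9903445.

[7] P. Schmidt, S. Haas, and A. F. J. Levi, Appl. Phys. Lett. **88**, 013502 (2006).

[8] K. J. Falconer, Proc. London Math. Soc. (3) **53**, 48 (1986), building on R. O. Davies, Proc. Cambridge Philos. Soc. **48**, 215 (1952). For iterated blinds see also A. Chang, A. McDonald, and K. Taylor, arXiv:2310.08776. For an application to light rays see K. Burdzy and T. Kulczycki, arXiv:1205.3735.

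[9] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[10] W. E and J. Lu, *The Kohn-Sham Equation for Deformed Crystals*, Mem. Amer. Math. Soc. **221**, no. 1040 (2013).

[11] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (American Mathematical Society, Providence, 2000), Chap. 7.
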